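\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\del}[1]{\frac{\partial}{\partial #1}}
\newcommand{\indel}[1]{\partial/\partial #1}
\newcommand{\db}{\overline{\partial}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title[Guillot's theorem on single-valued solutions]{A short proof of Guillot's theorem on vector fields with a single-valued solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillot proved that a meromorphic vector field on a compact K\"ahler surface with one Zariski-dense, maximal, single-valued solution is, in a suitable bimeromorphic model, either holomorphic or compatible with a rational or elliptic fibration. We give a short proof of this theorem. It works with the intersection form on the curve of poles, uses no classification of foliations, and treats projective and nonprojective surfaces together.
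\end{abstract}

\maketitle

\section{Introduction}

One solution that does not branch may be enough to determine the shape of an algebraic differential equation. The classical example is Malmquist's theorem~\cite{malmquist}: if~$R$ is a rational function and the equation $w'=R(w,t)$ has a transcendental solution meromorphic in~$\mathbf{C}$, then it is a Riccati equation. Guillot~\cite{guillot} found the corresponding statement for autonomous systems in dimension two, and our purpose is to give a short proof of it.

\begin{mainthm}[Guillot] Let~$X$ be a meromorphic vector field on a compact K\"ahler surface~$S$. Suppose that~$X$ has a univalent maximal solution with Zariski-dense image. Then, after a bimeromorphic transformation, either
\begin{itemize}
\item $X$ is holomorphic, or
\item there is a fibration $\Pi:S\to B$, whose base and generic fiber are rational or elliptic, such that every irreducible component of the curve of poles of~$X$ lies in a fiber and~$X$ projects to a holomorphic vector field on~$B$.
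\end{itemize}
\end{mainthm}

Univalent maximal solutions are recalled in definition~\ref{def:max}. A set is \emph{Zariski-dense} if no proper analytic subset of~$S$ contains it, and fibrations have connected fibers. The case where all the maximal solutions are univalent had been settled by Guillot and Rebelo~\cite{guillot-rebelo}. For a recent application of the theorem, see~\cite{zmy}.

The proof in~\cite{guillot}, the only one we know of, has three branches. For solutions that do not extend to~$\mathbf{C}$, it combines the combinatorial classification of polar divisors in~\cite{guillot-rebelo} with Brunella's theorem on invariant elliptic curves. For those that do, it starts from McQuillan's theorem on entire leaves and examines in turn Riccati foliations, turbulent foliations and quotients of holomorphic vector fields. For nonprojective surfaces it uses Brunella's classification of their foliations. We need none of these results.

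Instead, we show that after a reduction of singularities \emph{the intersection form on the curve of poles~$P$ is negative semidefinite}. If it is definite, $P$ can be contracted and~$X$ becomes holomorphic. If not, $P$ supports a divisor of self-intersection zero, and we must show that this divisor moves. There are three steps.
\begin{itemize}
\item Where the solution accumulates on~$P$, Hurwitz's theorem forces the Camacho--Sad indices to be real and nonpositive. This part of~$P$ is then invariant, and its intersection form is minus a sum of squares (section~\ref{sec:limit}).
\item An invariant divisor of self-intersection zero in~$P$ moves. This follows from the Albanese map if~$S$ is irregular, and from Stokes' theorem and Serre duality otherwise (section~\ref{sec:null}).
\item The rest of~$P$ is handled by a Nevanlinna current~$T$, which is orthogonal to it. If a divisor~$D$ there has self-intersection zero, then $T-c[D]$ has a potential~$u$ for some $c>0$, and~$X(u)$ is a meromorphic function. Either this function gives the fibration or~$D$ is invariant (section~\ref{sec:entire}).
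\end{itemize}

Several ideas are borrowed. The plan of reducing~$X$ and looking for a fiber among its poles comes from~\cite{guillot-rebelo} and~\cite{guillot}, and the criterion of univalence is Rebelo's~\cite{rebelo}. Proposition~\ref{prop:local} is a weak form of the local models of~\cite[section~4]{guillot}, together with a property of separatrices found in~\cite{camacho-rosas}. We prove it directly, by a rescaling in the spirit of Painlev\'e's $\alpha$-method. The interplay between indices and the intersection form goes back to~\cite{camacho-sad} and~\cite{camacho}. Nevanlinna currents were brought to foliations by McQuillan~\cite{mcquillan} (see also~\cite{brunella-entieres}). The Albanese map is used much as in~\cite{brunella-pisa}. The case of regular surfaces adapts an argument of Saito, Takebe and Terajima~\cite[section~2]{stt} on vector fields on Okamoto--Painlev\'e pairs; for those pairs, the link between the periods of the two-form and the normal bundle of the divisor appears in~\cite{sakai}.

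We take for granted the basic theory of compact surfaces~\cite{bhpv}, and Seidenberg's theorem and the Camacho--Sad formula as presented in~\cite[ch.~1 and~3]{brunella-birational}. Other results are stated where they are used.

\section{Preliminaries}

We write~$P$ and~$Z$ for the divisors of poles and zeros of~$X$, and also for their supports. Locally $X=V/g$, where~$V$ is a holomorphic vector field with isolated zeros and~$g$ is a meromorphic function with divisor $P-Z$. The fields~$V$ define a foliation~$\mathcal{F}$ with tangent bundle $T_\mathcal{F}=\mathcal{O}(Z-P)$. A curve is \emph{invariant} if it is tangent to~$\mathcal{F}$. We fix a K\"ahler form~$\omega$ and denote the canonical class by~$K$.

\subsection{Univalence}
An \emph{orbit} is a leaf of~$X$ in the open set where~$X$ is holomorphic and nonzero. It carries the form~$dt$ defined by $dt(X)=1$. The \emph{duration} of a path in an orbit is the integral of~$dt$ along it.

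\begin{definition}\label{def:max} A solution $\phi:\Omega\to S\setminus P$ of~$X$, defined on a domain $\Omega\subset\mathbf{C}$, is \emph{univalent maximal} if $t\mapsto(t,\phi(t))$ is a proper map into $\mathbf{C}\times(S\setminus P)$, that is, if the graph of~$\phi$ is closed there.
\end{definition}

\begin{lemma}\label{lem:U} The image~$L$ of a nonconstant univalent maximal solution is an orbit, and
\begin{equation}\tag{U}\label{U}
\text{every path of duration zero in~$L$ is closed.}
\end{equation}
Property~\eqref{U} passes to the corresponding orbit in any blowup of~$S$.
\end{lemma}

\begin{proof} Being closed, the graph of~$\phi$ is a whole leaf of $\indel{t}+X$. Hence a path of duration~$s$ in the orbit of~$\phi(t_0)$ that starts at this point ends at $\phi(t_0+s)$. This gives the first assertion. In a blowup, the new orbit meets the exceptional curve in a discrete subset of the orbit. A nonclosed path of duration zero can be moved off this subset, first by letting both ends flow for the same small time and then by a homotopy. It then projects to a nonclosed path of duration zero in~$L$.
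\end{proof}

\begin{lemma}\label{lem:nopole} Let~$L$ be an orbit satisfying~\eqref{U}, and let $h:\Delta\to S$ be an injective holomorphic map of the unit disk with $h(\Delta\setminus\{0\})\subset L$. Then the meromorphic vector field induced by~$X$ on~$\Delta$ is holomorphic.
\end{lemma}

\begin{proof} At a pole, $dt$ would be holomorphic and would vanish, so that $dt=d(z^k)$ in some coordinate, with $k\geq2$. A path from~$z$ to $e^{2i\pi/k}z$ would contradict~\eqref{U}.
\end{proof}

\begin{remark} Nothing is gained by allowing~$\Omega$ to be disconnected. If the image of one of its components lies in a compact curve, then~$X$ is holomorphic on the normalization of this curve by lemma~\ref{lem:nopole}. That component is then the complement of a discrete set, and so equals~$\Omega$.
\end{remark}

\emph{From now on, $L$ is a Zariski-dense orbit satisfying~\eqref{U}.}

\subsection{Reduction}\label{sec:red} By lemma~\ref{lem:U} we are free to blow up~$S$, and we will suppose that
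\begin{enumerate}
\item the singularities of~$\mathcal{F}$ are reduced in Seidenberg's sense;
\item the curve $P\cup Z$ has smooth components and normal crossings;
\item its noninvariant components avoid the singularities of~$\mathcal{F}$.
\end{enumerate}
The first two conditions are achieved by Seidenberg's theorem and by the resolution of curves. For the third, blow up the singular points that lie on a noninvariant component. The exceptional curve is invariant, and the total order of tangency of the component with~$\mathcal{F}$ drops by one each time, so the process stops.

At a reduced singularity we may choose coordinates and~$V$ so that
\begin{equation}\label{eq:local}
V=f(x,y)\del{x}+b(y)\del{y},\qquad f(0,0)=0,\quad f_x(0,0)=1.
\end{equation}
Here either $b(y)=\mu y$ with $\mu\notin\mathbf{Q}_{\geq0}$ (\emph{nondegenerate} case), or $b(y)=y^{k+1}$ with $k\geq1$ (\emph{saddle-node}, in Dulac's form; we then put $\mu=0$). The axis $\{y=0\}$ is a separatrix, with Camacho--Sad index~$\mu$. There is at most one other, and if it exists we take it to be $\{x=0\}$. It always exists in the nondegenerate case, where its index is~$1/\mu$. The Camacho--Sad formula states that the self-intersection of a smooth compact invariant curve is the sum of its indices.

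\subsection{The intersection form}
We use the Hodge index theorem in the following form: \emph{if $\alpha,\beta\in H^{1,1}(S,\mathbf{R})$ satisfy $\alpha\neq0$, $\alpha^2\geq0$ and $\alpha\cdot\beta=0$, then $\beta^2\leq0$, with equality only if~$\beta$ is a multiple of~$\alpha$.} We call a curve negative definite or semidefinite if the intersection matrix of its components is so. The empty curve counts as negative definite.

\begin{lemma}\label{lem:contract} Let~$E$ be a negative definite union of connected components of~$P$. There is a bimeromorphic morphism $S\to S'$ onto a smooth surface, which is an isomorphism outside~$E$, such that~$X$ is holomorphic near the image of~$E$.
\end{lemma}

\begin{proof} By Grauert's criterion~\cite[III.2]{bhpv}, the connected components of~$E$ can be contracted to normal points. The vector field is holomorphic in a punctured neighborhood of each of these points, so by normality it is a derivation of the local ring. Derivations of a normal surface singularity lift holomorphically to its minimal resolution (\cite[section~1]{burns-wahl}; see~\cite[section~2.2]{guillot-kato} for a short proof). We let~$S'$ be this resolution.
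\end{proof}

\begin{definition} A \emph{null divisor} is a nonzero effective divisor~$D$, whose support is a connected component of~$P$, such that $D\cdot C=0$ for every irreducible component~$C$ of~$P$. The curve~$P$ is \emph{vertical} if some fibration of~$S$ maps each of its irreducible components to a point.
\end{definition}

A null divisor satisfies $D^2=0$, and $D\cdot C\geq0$ for every curve~$C$. \emph{A connected component of~$P$ that is negative semidefinite but not definite supports a null divisor.} Indeed, let $\sum e_iC_i\neq0$ be an integral element of the kernel of its intersection form, and let $D=\sum|e_i|C_i$. Then $D^2\geq(\sum e_iC_i)^2=0$, so~$D$ is also in the kernel, and connectedness forces every~$e_i$ to be nonzero.

\begin{lemma}\label{lem:pencil} Suppose that~$D$ is a null divisor and that~$P$ is not vertical. Then $h^0(S,G)\leq1$ for every line bundle~$G$ with $G\cdot D\leq0$. In particular, every meromorphic function without poles outside~$P$ is constant.
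\end{lemma}

\begin{proof} Otherwise, let~$M$ be the moving part of a pencil in~$|G|$. We have $M^2\geq0$ and $0\leq M\cdot D\leq G\cdot D\leq0$. By the index theorem, the class of~$M$ is a multiple of that of~$D$. Thus $M^2=0$, the pencil has no base points, and $M\cdot C=0$ for each component~$C$ of~$P$. The Stein factorization of the pencil shows that~$P$ is vertical. For the last assertion take $G=\mathcal{O}(nP)$.
\end{proof}

\section{The poles at the limit set}\label{sec:limit}

Let~$\Lambda$ be the closed set of points~$p$ such that the germ of the set~$L$ at~$p$ is not contained in a germ of analytic curve. Two properties follow from the definition.
\begin{enumerate}
\item[(a)] Outside~$\Lambda$, the closure~$\overline{L}$ is an analytic curve. Each of its local branches, with the center removed, lies in~$L$.
\item[(b)] In a flow box of~$\mathcal{F}$, a plaque that meets~$L$ lies in~$L$ up to a discrete set. A point belongs to~$\Lambda$ exactly when infinitely many such plaques accumulate on its plaque. Hence an irreducible invariant curve lies in~$\Lambda$ as soon as one of its points that is regular for~$\mathcal{F}$ does.
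\end{enumerate}

\begin{proposition}\label{prop:local} Let $p\in\Lambda\cap P$. Every irreducible component of~$P$ through~$p$ is invariant and contained in~$\Lambda$. If~$p$ is a singularity of~$\mathcal{F}$, then either~$\mu$ is a negative rational number, or~$p$ is a saddle-node and $\{y=0\}$ is the only branch of~$P$ at~$p$.
\end{proposition}

\begin{proof} \emph{Regular points.} A noninvariant component of~$P$ through~$p$ would meet every nearby plaque, other than that of~$p$, at a point lying on no other component of $P\cup Z$. The restriction of~$X$ to the plaque would have a pole there. By~(b) some of these plaques meet~$L$, which contradicts lemma~\ref{lem:nopole}. So the components through~$p$ are invariant, and they lie in~$\Lambda$ by~(b).

\emph{The eigenvalues at a singular point.} Take coordinates as in~\eqref{eq:local}. The branches of $P\cup Z$ at~$p$ are separatrices, so~$g$ is a unit times $x^my^n$, with $m>0$ or $n>0$. For a saddle-node with $m\leq0$ there is nothing to show in this step. Suppose then that~$p$ is nondegenerate or that $m>0$. Both axes are invariant, and the functions
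\[V(x)/x,\qquad V(y)/y,\qquad V(g)/g\]
are holomorphic at~$p$, with values $1$, $\mu$ and $c=m+n\mu$. We must show that~$\mu$ is a nonzero rational number; it is then negative, because~$p$ is reduced.

If $c=0$, then~$p$ is nondegenerate, $n\neq0$ and $\mu=-m/n$. Suppose that $c\neq0$. As $p\in\Lambda$, there are points $p_j\in L$ outside the axes that tend to~$p$. Let $\gamma_j(\zeta)=(x_j(\zeta),y_j(\zeta))$ be the solution of~$V$ with $\gamma_j(0)=p_j$. On any given disk it is defined for large~$j$, takes values in~$L$, and tends uniformly to~$p$. Along it $dt=g\,d\zeta$; put $t_j(\zeta)=\int_0^\zeta g(\gamma_j(s))\,ds$. Integrating the three logarithmic derivatives above, we find that, uniformly on compact sets,
\[\frac{x_j(\zeta)}{x_j(0)}\to e^{\zeta},\qquad \frac{y_j(\zeta)}{y_j(0)}\to e^{\mu\zeta},\qquad \frac{t_j(\zeta)}{g(p_j)}\to\frac{e^{c\zeta}-1}{c}.\]
By Hurwitz's theorem, $t_j$ has a zero~$\zeta_j$ tending to $2i\pi/c$. By~\eqref{U}, $\gamma_j(\zeta_j)=\gamma_j(0)$. This cannot happen at a saddle-node, where $y_j(\zeta)^{-k}=y_j(0)^{-k}-k\zeta$. At a nondegenerate point it gives $e^{2i\pi/c}=e^{2i\pi\mu/c}=1$. Thus $1/c$ and $\mu/c$ are integers and~$\mu$ is rational.

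\emph{The separatrices at a singular point.} It remains to show that a branch of~$P$ at~$p$ lies in~$\Lambda$. Exchanging the axes if necessary in the nondegenerate case, we may suppose that the branch is $\{y=0\}$. Assume that it is not contained in~$\Lambda$.

Take a small $\epsilon>0$ such that $\Re f_x\geq1/2$ for $|x|,|y|\leq\epsilon$. By~(a) and~(b), the circle $\{|x|=\epsilon,\,y=0\}$ is disjoint from~$\overline{L}$. So~$L$ avoids $\{|x|=\epsilon,\,|y|\leq\delta\}$ for some $0<\delta<\epsilon$. Since $b(y)\neq0$ for $y\neq0$, the projection
\[y:L\cap\{|x|<\epsilon,\,|y|<\delta\}\to\{0<|y|<\delta\}\]
is a covering map for the leaf topology. Choose a solution~$y(\zeta)$ of $y'=b(y)$ that stays in this punctured disk for all real $\zeta\geq0$. Any initial value will do if $\mu<0$, and one with $y(0)^k<0$ will do for a saddle-node. Two lifts of this path are solutions $(x_1(\zeta),y(\zeta))$ and $(x_2(\zeta),y(\zeta))$ of~$V$, and the bounded function $w=x_1-x_2$ satisfies
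\[w'=w\int_0^1f_x(x_2+sw,y)\,ds.\]
Hence $|w(\zeta)|\geq|w(0)|e^{\zeta/2}$, and so $w=0$. The covering therefore has at most one sheet. Near~$p$, the set~$L$ is then contained in the graph of a bounded holomorphic function of~$y$, which extends to $y=0$. This contradicts $p\in\Lambda$.
\end{proof}

By the proposition, each connected component of~$P$ is either contained in~$\Lambda$ or disjoint from it. We write
\[P=P_1\sqcup P_2,\qquad P_1\subset\Lambda,\qquad P_2\cap\Lambda=\emptyset.\]

\begin{corollary}\label{cor:semidef} The curve~$P_1$ is invariant and negative semidefinite.
\end{corollary}

\begin{proof} Let $E=\sum e_iC_i$ be a real combination of the components of~$P_1$, which are invariant by the proposition. The Camacho--Sad formula expresses~$E^2$ as a sum over the singularities of~$\mathcal{F}$ on~$P_1$. A singularity lying on just one component~$C_i$ contributes~$e_i^2$ times a nonpositive index. A crossing of~$C_i$ and~$C_j$ is a nondegenerate singularity with $\mu<0$, and contributes
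\[\mu e_i^2+2e_ie_j+\mu^{-1}e_j^2=\mu^{-1}(\mu e_i+e_j)^2\leq0.\qedhere\]
\end{proof}

\section{In the presence of an invariant null divisor}\label{sec:null}

The result of this section does not involve the orbit~$L$.

\begin{proposition}\label{prop:null} If there is a null divisor~$D$ whose components are all invariant, then~$P$ is vertical.
\end{proposition}

\begin{proof} We suppose that~$P$ is not vertical, so that lemma~\ref{lem:pencil} applies. Let $q=h^1(S,\mathcal{O})$.

\emph{Case 1: $q>0$.} If~$\alpha$ is a holomorphic one-form on~$S$, the function~$\alpha(X)$ has no poles outside~$P$ and is thus constant. Hence $\alpha(V)=g\,\alpha(X)$ vanishes along~$D$. As~$V$ is tangent to the components of~$D$, the pullback of~$\alpha$ to each of them is zero, and the Albanese map contracts them. Let~$\eta$ be the pullback of a K\"ahler form under the Albanese map. It is nonzero and semipositive, and $\eta\cdot D=0$. By the index theorem its class is a multiple of that of~$D$. So $\eta^2=0$, and $\eta\cdot C=0$ for each component~$C$ of~$P$. This means that the image of the Albanese map is a curve and that every such~$C$ is contracted. Thus~$P$ is vertical, a contradiction.

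\emph{Case 2: $q=0$.} We will construct a meromorphic function with polar divisor~$D$, contradicting lemma~\ref{lem:pencil}.

\emph{Step 1: $K\cdot D\leq0$.} Let~$C$ be a component of~$D$. The nonzero map $T_\mathcal{F}|_C\to T_C$ vanishes at the points where~$C$ meets the other components. With the adjunction formula, this gives
\[-K\cdot C-C^2=\deg T_C\geq(Z-P)\cdot C+(D_{\mathrm{red}}-C)\cdot C.\]
Cancel~$C^2$ and sum with the multiplicities of~$D$. Since $P\cdot D=D_{\mathrm{red}}\cdot D=0$, we get $-K\cdot D\geq Z\cdot D\geq0$.

\emph{Step 2: every meromorphic two-form~$\sigma$ without poles outside~$P$ is exact on $S\setminus P$.} By step~1 and lemma~\ref{lem:pencil}, $h^0(K+nP)\leq1$ for all~$n$, so these forms make up a space of dimension at most one. If $\sigma\neq0$, we therefore have
\[d(\iota_X\sigma)=\lambda\sigma,\qquad\lambda\in\mathbf{C},\]
and it suffices to exclude $\lambda=0$.

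The classes of the components of~$P$ are linearly independent in $H^2(S,\mathbf{C})$. Indeed, a relation among them would give one in $H^2(S,\mathbf{Z})$. Since $q=0$, this would be the divisor of a nonconstant meromorphic function, which lemma~\ref{lem:pencil} forbids. As $H^1(S,\mathbf{C})=0$, the residue sequence
\[H^1(S,\mathbf{C})\to H^1(S\setminus P,\mathbf{C})\to\bigoplus_{C\subset P}\mathbf{C}\,[C]\to H^2(S,\mathbf{C})\]
shows that $H^1(S\setminus P,\mathbf{C})=0$. If $\lambda=0$, the nonzero closed form $\iota_X\sigma$ thus has a primitive on $S\setminus P$. Having a meromorphic differential, this primitive is meromorphic on~$S$, again against lemma~\ref{lem:pencil}.

\emph{Step 3: the function.} Let~$U$ be a neighborhood of the support of~$D$ that deformation retracts onto it and avoids the rest of~$P$. The bundle~$\mathcal{O}(D)$ has degree zero on each component of~$D$, so it is smoothly trivial on~$U$. In a smooth trivialization, its canonical section is a function $F:U\to\mathbf{C}$. Locally, $F$ is the product of an equation~$s$ of~$D$ and a nowhere-vanishing smooth function. Hence $\ell=\db F/F$ extends to a smooth $\db$-closed $(0,1)$-form on~$U$.

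Let~$\chi$ be a smooth function with compact support in~$U$, equal to~$1$ near~$D$. The $(0,2)$-form $\db(\chi\ell)=\db\chi\wedge\ell$ vanishes near~$D$, so we may regard it as a form on~$S$ with values in $\mathcal{O}(-D)$. For every $\sigma\in H^0(S,K+D)$, comparison of types gives the first equality in
\[\int_S\db\chi\wedge\ell\wedge\sigma=\int_Sd\chi\wedge\frac{dF}{F}\wedge\sigma=0.\]
The second is Stokes' theorem: $d\chi\wedge dF/F$ is a closed form with compact support in $S\setminus P$, where~$\sigma$ is exact by step~2. By Serre duality, $\db(\chi\ell)=\db\beta$ for a $(0,1)$-form~$\beta$ on~$S$ that is locally~$s$ times a smooth form. Since $q=0$, we have $\chi\ell-\beta=\db h$ for a smooth function~$h$ on~$S$. Near~$D$ and outside it,
\[\db\left(\frac{e^h}{F}\right)=\frac{e^h}{F}\,(\db h-\ell)=-\frac{e^h}{F}\,\beta,\]
and the last form extends smoothly across~$D$. Thus $\db(\chi e^h/F)$ extends from $S\setminus D$ to a smooth $\db$-closed form on~$S$. Using $q=0$ once more, we write this form as $\db h_1$ with~$h_1$ smooth on~$S$. The function $\chi e^h/F-h_1$ is holomorphic outside~$D$, and its modulus is comparable to $1/|s|$ near~$D$. It is meromorphic with polar divisor~$D$.
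\end{proof}

\section{Entire solutions}\label{sec:entire}

Throughout this section we suppose that~$P_1$ is negative definite. We will prove the following.

\begin{proposition}\label{prop:rest} Under this hypothesis, $P$ is negative definite or vertical.
\end{proposition}

\subsection{Parametrizing the orbit}

\begin{lemma}\label{lem:entire} There is a holomorphic map $\psi:\mathbf{C}^*\to S$ with Zariski-dense image which, outside a discrete set, is injective and takes values in~$L$.
\end{lemma}

\begin{proof} We claim that there is an $\epsilon>0$ such that every local solution of~$X$ with initial value in~$L$ extends to a holomorphic map from $\{|t|<\epsilon\}$ to~$S$. Let $S\to S'$ be given by lemma~\ref{lem:contract} for $E=P_1$, and take neighborhoods $W\Subset W'$ of~$P_2$ whose closures avoid~$\Lambda$. The vector field is holomorphic near the compact set $S'\setminus W$. By~(a) and lemma~\ref{lem:nopole}, it also induces a holomorphic vector field on the normalization of the curve $\overline{L}\cap W'$, and the part of this normalization above~$\overline{W}$ is compact. On both compact sets the flow is defined for a uniform time. Since holomorphic maps from a disk to~$S'$ lift to~$S$, the claim follows.

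Suppose that a local solution in~$L$ extends holomorphically to a disk of radius~$r$. The extension takes values in~$L$ outside a discrete set. Applying the claim at points close to the boundary, we extend it to the disk of radius $r+\epsilon/2$. It thus extends to a map $\Phi:\mathbf{C}\to S$.

By the uniqueness of solutions, two times with the same image in~$L$ differ by a period of~$\Phi$. The group~$\Theta$ of periods is discrete, and it is not a lattice, for~$L$ lies in no compact curve. So $\mathbf{C}/\Theta$ is isomorphic to~$\mathbf{C}^*$ or to~$\mathbf{C}$. We let~$\psi$ be the map induced by~$\Phi$, with one point removed from its domain in the second case.
\end{proof}

\subsection{The current}
The construction that follows is standard~\cite{mcquillan,brunella-entieres}. We include it because our source is~$\mathbf{C}^*$ and~$S$ need not be projective.

\begin{lemma}\label{lem:current} There is a nonzero closed positive $(1,1)$-current~$T$, supported in~$\Lambda$, such that $T^2\geq0$ in cohomology and $\iota_VT=0$ for every local generator~$V$ of~$\mathcal{F}$.
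\end{lemma}

\begin{proof} Put $\tau(z)=\bigl|\log|z|\bigr|$ and, for a smooth two-form~$\eta$ on~$S$,
\[T_r(\eta)=\int_{\tau<r}(r-\tau)\,\psi^*\eta,\qquad a(r)=T_r(\omega).\]
Then $a'(r)=\int_{\tau<r}\psi^*\omega$. This tends to infinity. Otherwise the graph of~$\psi$ would have finite area in $\mathbf{P}^1\times S$, its closure would be analytic by Bishop's theorem~\cite{bishop}, and the image of~$\psi$ would lie in a curve. Hence $a(r)/r\to\infty$.

For a smooth one-form~$\alpha$, Stokes' theorem and the Cauchy--Schwarz inequality give
\[|T_r(d\alpha)|=\left|\int_{\tau<r}d\tau\wedge\psi^*\alpha\right|\leq C_\alpha\sqrt{r\,a'(r)}.\]
The function $a'/a^2$ is integrable at infinity and~$1/r$ is not, so $ra'/a^2\to0$ along some sequence $r_j\to\infty$. Let~$T$ be a weak limit of a subsequence of $T_{r_j}/a(r_j)$. It is closed and positive, and $T(\omega)=1$. As~$\psi$ is tangent to~$\mathcal{F}$, we have $\iota_VT=0$. If~$\eta$ has compact support in $S\setminus\Lambda$, then $T_r(\eta)=O(r)$, because~$\psi$ is generically injective and, by~(a), $\overline{L}$ has locally finite area outside~$\Lambda$. Hence $T(\eta)=0$.

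Let~$\theta$ be a smooth closed $(1,1)$-form in the class of~$T$, and let $\epsilon>0$. Demailly's regularization theorem~\cite[prop.~3.7]{demailly} gives a quasi-plurisubharmonic function $v\leq0$, locally bounded outside a proper analytic subset, such that $\theta+i\partial\db v\geq-\epsilon\omega$. By Zariski density, $v\circ\psi\not\equiv-\infty$. If~$M(\rho)$ denotes the mean of $v\circ\psi$ on $\{|z|=e^\rho\}$, Jensen's formula yields
\[0\leq T_r(\theta+\epsilon\omega)+\pi\bigl(M(r)+M(-r)-2M(0)\bigr)\leq T_r(\theta+\epsilon\omega)-2\pi M(0).\]
Dividing by~$a(r)$ and passing to the limit, we get $T^2=T(\theta)\geq-\epsilon$.
\end{proof}

\subsection{Proof of proposition~\ref{prop:rest}}
Suppose that~$P$ is neither negative definite nor vertical. The support of~$T$ avoids~$P_2$, so~$T$ is orthogonal to all the components of~$P_2$. By the index theorem, $P_2$ is negative semidefinite. It is not definite, since~$P_1$ is, and so it contains a null divisor~$D$. By the index theorem again, $T$ is cohomologous to~$c[D]$, and $c>0$ as one sees by pairing with~$\omega$. The $\partial\db$-lemma gives a real distribution~$u$ with
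\[\frac{i}{\pi}\,\partial\db u=T-c[D].\]

Consider~$V(u)$, for a local generator~$V$ of~$\mathcal{F}$. As~$V$ is holomorphic, $\db(V(u))=\iota_V\partial\db u$. Outside~$D$ this vanishes, because $\iota_VT=0$, and so~$V(u)$ is a holomorphic function there. Near~$D$ we have $T=0$. If~$s$ is a local equation of~$D$, then $u+c\log|s|$ is pluriharmonic, and
\[V(u)=-\frac{c}{2}\,\frac{V(s)}{s}+\text{a holomorphic function}.\]
Thus $X(u)=V(u)/g$ is a meromorphic function on~$S$ without poles outside~$P$. By lemma~\ref{lem:pencil} it is constant. But along a noninvariant component of~$D$ both $V(s)/s$ and~$1/g$ would have a pole, and so would~$X(u)$. All the components of~$D$ are therefore invariant, and~$P$ is vertical by proposition~\ref{prop:null}. This contradiction proves the proposition.\qed

\section{The fibration}

\begin{proposition}\label{prop:fib} Let $\Pi:S\to B$ be a fibration that maps each irreducible component of~$P$ to a point. Then~$X$ projects to a nonzero holomorphic vector field on~$B$, and both~$B$ and the generic fiber are rational or elliptic.
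\end{proposition}

\begin{proof} For a meromorphic function~$w$ on~$B$, the function $X(w\circ\Pi)$ is holomorphic along a generic fiber, hence constant on it. So~$X$ projects to a meromorphic vector field~$Y$ on~$B$. We have $Y\neq0$, since~$L$ is not contained in a fiber.

Let~$B^*$ be the complement in~$B$ of the critical values of~$\Pi$, of~$\Pi(P)$ and of the zeros and poles of~$Y$. Over~$B^*$ the vector field~$X$ is holomorphic and transverse to the fibers, which are compact. Every path in~$B^*$ therefore lifts, from any initial point, to a path of the same duration in an orbit of~$X$. It follows that the fibers over~$B^*$ are all isomorphic to one curve~$\Gamma$, and that~$L$ meets each of them.

Near a pole of~$Y$ there would be a nonclosed path of duration zero, as in the proof of lemma~\ref{lem:nopole}, and its lift to~$L$ would contradict~\eqref{U}. So~$Y$ is holomorphic, and~$B$ is rational or elliptic.

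Suppose that~$\Gamma$ has genus at least two. Then $(K+n\Gamma)^2>0$ for large~$n$, and~$S$ is projective~\cite[IV.6]{bhpv}. The isomorphisms from~$\Gamma$ onto the fibers over~$B^*$ form a finite algebraic cover of~$B^*$~\cite[thm.~1.11]{deligne-mumford}. Hence there are a compact curve~$B'$, finite over~$B$, and a dominant rational map $B'\times\Gamma\dashrightarrow S$ that is an isomorphism on generic fibers. The pullback of~$X$ is holomorphic along a generic fiber $\{b\}\times\Gamma$. Its component along~$\Gamma$ vanishes, because~$\Gamma$ has no nonzero holomorphic vector field. Then~$L$ lies in the image of a curve $B'\times\{z\}$, which is impossible.
\end{proof}

\begin{proof}[Proof of the Main Theorem] Blow up~$S$ as in section~\ref{sec:red}. By corollary~\ref{cor:semidef}, $P_1$ is invariant and negative semidefinite. If it is not definite, it contains a null divisor, and~$P$ is vertical by proposition~\ref{prop:null}. If it is definite, $P$ is negative definite or vertical by proposition~\ref{prop:rest}. When~$P$ is negative definite, lemma~\ref{lem:contract} gives the first alternative of the theorem. When it is vertical, proposition~\ref{prop:fib} gives the second.
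\end{proof}

\section{A final comment and an example}

Our two cases are not those of~\cite{guillot}, where the solution does or does not extend to~$\mathbf{C}$. Whenever~$P_1$ fails to be negative definite, sections~\ref{sec:limit} and~\ref{sec:null} produce the fibration without any current, even if the solution is entire. The function~$X(u)$ of section~\ref{sec:entire} serves to deal with null divisors that are not invariant. These do occur, as the following variant of an example in~\cite[section~8]{guillot} shows.

\begin{example} Let~$E$ be an elliptic curve with flat coordinate~$y$, and let~$S$ be the minimal resolution of the quotient of $\mathbf{P}^1\times E$ by $(x,y)\mapsto(-x,-y)$. The vector field
\[\frac{1}{2x}\left(\del{x}+\del{y}\right)\]
descends to a vector field~$X$ on~$S$, whose poles fill the fiber over~$0$ of the elliptic fibration $t=x^2$. This fiber is a null divisor~$D$, and its double component is not invariant. The solution $x=y=\sqrt{t}$ is single-valued in~$S$ and Zariski-dense, and~$\Lambda$ lies in the fiber over~$\infty$. Here $P_1=\emptyset$, the current~$T$ is a multiple of the fiber over~$\infty$, and $u=-c\log|t|$ up to an additive constant. The function $X(u)=-c/(2t)$ recovers the fibration.
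\end{example}

\end{document}
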